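# Minimax Estimation of Population Stieltjes Transforms Within and Beyond the Marchenko–Pastur Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stieltjes transform of a population spectral distribution is estimated from $n$ samples in dimension $d$, where $d/n\to c>0$. Marchenko–Pastur inversion is known to have error $\mathcal O(n^{\varepsilon-1})$ on part of a certain domain $\mathbb D$. Here, the optimal rate is determined at every non-real point $z$. Under four moments, one tuning-free estimator has error $\mathcal O_{\mathbb P}(1/n)$ throughout $\mathbb D$ and $\mathcal O_{\mathbb P}(n^{\varepsilon-\omega(z)})$ elsewhere, where $\omega$ is a harmonic measure. This exponent is optimal for every limiting spectral distribution. For regular ones, the local minimax risk is found up to constants: it is $1/n$ in $\mathbb D$, $\log n/n$ on its boundary, and $(\sqrt{\log n}/n)^{\omega(z)}$ beyond it.

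## 1 Introduction

Let $Y_1,\dots,Y_n\in\mathbb C^d$ be independent centered observations whose covariance matrix $\Sigma_n$ has eigenvalues $\lambda_1,\dots,\lambda_d$. For analytic $g$, Cauchy's formula reduces the estimation of the population linear spectral statistic (PLSS) $\frac1d\sum_j g(\lambda_j)$ to that of the population Stieltjes transform $\frac1d\sum_j(\lambda_j-z)^{-1}$.

In the regime $d/n\to c>0$, Deitmar [3, Theorem 2.5] estimated this transform with error $\mathcal O(n^{\varepsilon-1})$ by inverting the Marchenko–Pastur equation. That theorem requires moments of all orders. It covers part of the domain $\mathbb D$ on which the equation is invertible, and it involves a condition that cannot be checked from the data. As explained in [3, Subsection 1.4], the equation gives no direct access to points outside $\mathbb D$.

This paper finds the optimal rate on the whole upper half plane $\mathbb C^+$. The rate $1/n$ holds on all of $\mathbb D$ under four moments. Beyond $\mathbb D$ the rate remains polynomial, and its exponent $\omega(z)$ is the probability that Brownian motion started at $z$ reaches $\mathbb D$ before the population spectrum. Matching lower bounds hold for all estimators, and under a regularity condition they match including the logarithmic factors.

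The main tool for the lower bounds is an information inequality for sample eigenvalues. The gradient of the mean of a spectral statistic is described by a single function $\psi$, and the variance of the statistic controls all divided differences of $\psi$. Newton interpolation at random nodes then continues $\psi$ exactly up to the boundary of $\mathbb D$.

### 1.1 Model and notation

The data matrix is $\mathbf Y_n=[Y_1,\dots,Y_n]=B_n\mathbf X_n$, with $\Sigma_n=B_nB_n^*$ and $\mathbf S_n=\frac1n\mathbf Y_n\mathbf Y_n^*$. Write
$$c_n=\frac dn,\qquad H_n=\frac1d\sum_{j=1}^d\delta_{\lambda_j},\qquad \mathbf s_G(z)=\int\frac{dG(\lambda)}{\lambda-z}.$$
The closed $\delta$-neighborhood of a set $A\subset\mathbb C$ is $A^\delta$, and $W_1$ is the Wasserstein distance. A set is *symmetric* if it is invariant under conjugation. The symbol $\sum^*$ denotes a sum over tuples of distinct indices, and $(n)_k=n(n-1)\cdots(n-k+1)$. The Wirtinger derivatives are $\partial$ and $\bar\partial$, and $dA$ is area measure.

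Constants $C$ may change from line to line. They depend neither on $n$ nor on the law of the data within the class under consideration. Throughout, $n$ is sufficiently large.

### 1.2 The Marchenko–Pastur domain and the estimator

For a compactly supported probability measure $G$ on $[0,\infty)$ and $c>0$, put
$$\rho_{G,c}(u,v)=c\int_{(0,\infty)}\frac{\lambda^2\,dG(\lambda)}{(u-\lambda)(\bar v-\lambda)},\qquad \rho_{G,c}(u)=\rho_{G,c}(u,u)\in[0,\infty],$$
$$\mathbb D_{G,c}=\{u\in\mathbb C^+:\rho_{G,c}(u)<1\},\qquad \Omega_{G,c}=\{u\in\mathbb C:\rho_{G,c}(u)>1\}.$$
The set $\mathbb D_{G,c}$ is the full domain of Marchenko–Pastur inversion, denoted $\mathbb D_{G,c}(\infty)$ in [3]. Abbreviate
$$\rho_G=\rho_{G,c_n},\qquad \rho_n=\rho_{H_n,c_n},\qquad \mathcal S_G=\Omega_{G,c_n}\cup\operatorname{supp}G.$$
For a limiting pair $(H,c)$, the subscripts of $\rho$, $\mathbb D$ and $\Omega$ are dropped.

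**1.1 Definition (Rate exponent).** Let $H\ne\delta_0$, and let $E\subset[0,\infty)$ be a compact set containing $\operatorname{supp}H$. For $z\notin E$, let $\omega(z)$ be the probability that planar Brownian motion started at $z$ enters $\mathbb D$, or its mirror image, before it hits $E$.

The function $\omega$ is bounded away from zero on compact subsets of $\mathbb C\setminus E$. It equals $1$ outside $\Omega$ (see Lemma 3.1).

Let $N=\lceil\log^2n\rceil$, and let $\mathcal P_n$ be the space of complex polynomials of degree at most $N$. An unbiased estimator $\hat L(p)$ of $\int p\,dH_n$ is defined on $\mathcal P_n$ by linearity, $\hat L(1)=1$ and
$$\hat L(\lambda^k)=\frac1{d\,(n)_k}\sum\nolimits^*_{i_1,\dots,i_k}\operatorname{tr}\big(Y_{i_1}Y_{i_1}^*\cdots Y_{i_k}Y_{i_k}^*\big).$$

**1.2 Definition (Population Stieltjes transform estimator).** With $\eta$ ranging over the powers of $2$ in $[1/\log n,1]$, let
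$$\mathfrak D_n(G)=\max_\eta\ \sup_{0\neq p\in\mathcal P_n}\frac{n\eta^3\,|\hat L(p)-\int p\,dG|}{\sup_{\mathcal S_G^\eta}|p|}.$$
Enumerate the measures $G=\frac1d\sum_j\delta_{x_j}$ with rational $x_j\ge0$. For $z\in\mathbb C$, let $\hat H_z$ be the first one for which
$$\mathfrak D_n(G)+\max\operatorname{supp}G+\frac1{\operatorname{dist}(z,\operatorname{supp}G)}\tag{1.1}$$
is within $1$ of its infimum. Set $\check s_n(z)=\mathbf s_{\hat H_z}(z)$.

The criterion (1.1) is upper semicontinuous in $(x_1,\dots,x_d)$ by Lemma 3.1(a). Its infimum is therefore at most its value at $H_n$.

### 1.3 Overview of the literature

#### 1.3.1 Eigen-inference

Consistent estimators of $H_n$ were given by El Karoui [6] and by Ledoit and Wolf [13]. Bai, Chen and Yao [1] obtained the rate $1/n$ in parametric models. Kong and Valiant [12] estimated moments by cycle statistics, of which $\hat L$ is the symmetrized version, and deduced Wasserstein bounds. Tarrago [18] studied deconvolution by subordination, and Koltchinskii [11] studied trace functionals in terms of the effective rank.

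The closest work is [3]. Besides the theorem quoted above, it shows that a spectral CLT, where one is available, implies a CLT at rate $1/n$ on a subdomain of $\mathbb D$.

#### 1.3.2 Analytic continuation

Power laws governed by harmonic measure are familiar from the continuation of noisy analytic data [4, 8, 19]. Lu [14] found such a law for a linear functional of a regression vector when $d>n$. There the risk is the worst case over spectra in an interval, and the relevant domain is a fixed slit disc. The present problem concerns trace functionals, and its domain depends on the unknown $H$.

The filter in Lemma 3.2 is a version, for several intervals, of the hyperbolic cosine filter of [14]. Its periods are corrected as in Widom [21].

#### 1.3.3 Lower bounds

Onatski, Moreira and Hallin [16] proved contiguity of sample eigenvalues under a subcritical spike. For quantum states, lower bounds on spectrum estimation were obtained by moment matching in [7, 20]. The argument here starts from a higher-order information inequality in the spirit of Bhattacharyya [2]. It then uses an extension with small $\bar\partial$-derivative, an idea going back to Dyn'kin [5].

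### 1.4 Organization of the paper

Section 2 states the results, and Section 3 collects deterministic lemmas. Section 4 analyzes $\check s_n$. Sections 5 and 6 prove the sharp upper and lower bounds.

## 2 Main results

**2.1 Assumption (Main assumptions).**

- (A1) $c_n\to c\in(0,\infty)$.
- (A2) The entries of $\mathbf X_n\in\mathbb C^{d\times n}$ are independent and centered, with variance one and fourth absolute moment at most $C_4$. Here $C_4\ge3$ is fixed.
- (A3) $B_n\in\mathbb C^{d\times d}$ is deterministic, and $\|\Sigma_n\|\le\sigma^2$.

Given $(H,E)$ as in Definition 1.1, let $\mathcal U_n(\delta)$ be the class of all laws of $\mathbf Y_n=B_n\mathbf X_n$, with $B_n$ deterministic, that satisfy (A2) and
$$\operatorname{supp}H_n\subset E^\delta,\qquad W_1(H_n,H)\le\delta.$$

**2.2 Remark (Discussion of assumptions).** The entries need not be identically distributed. If (A3) holds and $H_n\Rightarrow H$, then the law of the data eventually lies in every $\mathcal U_n(\delta)$ with $E=[0,\sigma^2]$. A smaller set $E$ gives a larger exponent. The estimator $\check s_n$ uses none of $H$, $E$, $\sigma^2$ and $C_4$.

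### 2.1 Inference of population Stieltjes transforms

**2.3 Theorem (Consistency of $\check s_n$ on the whole plane).** *Suppose Assumption 2.1 holds, and fix $\alpha\in(0,1)$.*

*a) For all $\tau,\kappa>0$ there is a $C$ such that, with probability at least $1-\alpha$,*
$$|\check s_n(z)-\mathbf s_{H_n}(z)|\le\frac Cn\qquad\text{for all $z$ with }|z|\le\kappa\text{ and }\operatorname{dist}(z,\mathcal S_{H_n})\ge\tau.$$

*b) Let $J\subset\mathbb C\setminus E$ be compact, with $\omega\ge\theta$ on $J$. For every $\varepsilon>0$ there is a $\delta>0$ such that, under every law in $\mathcal U_n(\delta)$ and with probability at least $1-\alpha$,*
$$\sup_{z\in J}|\check s_n(z)-\mathbf s_{H_n}(z)|\le n^{\varepsilon-\theta}.$$

**2.4 Remark (Comparison with Marchenko–Pastur inversion).** If $H_n\Rightarrow H$, part (a) covers every compact subset of $\mathbb D$. With a smaller $\tau$, it also covers the random set in [3, Theorem 2.5], on the event of that theorem. Indeed, for $z$ in that set, the subordination map of [3, Lemmas 1.3 and 4.2] is holomorphic on a disc of fixed radius about the preimage of $z$, and it shrinks distances by at most a factor $2$. Hence $\rho_n\le1$ on a disc of fixed radius about $z$.

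The failure probability in [3] is $\mathcal O(n^{-D})$ for every $D$, under moments of all orders. Here it is an arbitrary fixed $\alpha$.

### 2.2 Inference of population linear spectral statistics

Let $\gamma$ be a positively oriented, piecewise $C^1$ Jordan curve of length $\ell(\gamma)$. For $g$ holomorphic on and inside $\gamma$, put
$$\check L_\gamma(g)=\frac{-1}{2\pi i}\oint_\gamma g(z)\check s_n(z)\,dz.$$
Cauchy's formula immediately gives the following.

**2.5 Corollary (Consistency of the PLSS estimator).** *On the event of Theorem 2.3(a), for all curves $\gamma$ in the set described there and all $g$,*
$$\Big|\check L_\gamma(g)-\int_{\operatorname{int}\gamma}g\,dH_n\Big|\le\frac Cn\,\ell(\gamma)\sup_\gamma|g|.$$
*On the event of Theorem 2.3(b), the same holds for $\gamma\subset J$ with $n^{\varepsilon-\theta}$ in place of $C/n$.*

In particular, summing over finitely many curves, every function analytic near $E$ has a PLSS that can be estimated at a polynomial rate.

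### 2.3 Minimax rates

The local minimax risk is
$$\mathcal R_n(z;\delta)=\inf\Big\{t>0:\ \inf_{\tilde s}\sup_{\mathcal U_n(\delta)}\mathbb P\big(|\tilde s-\mathbf s_{H_n}(z)|>t\big)\le\tfrac1{10}\Big\},$$
where $\tilde s$ ranges over all estimators, possibly randomized. Write $\operatorname{conv}E=[\min E,\max E]$.

**2.6 Theorem (Optimality of the exponent).** *Suppose (A1) holds. For every $(H,E)$ as in Definition 1.1 and every $z\notin\operatorname{conv}E$,*
$$\lim_{\delta\searrow0}\liminf_{n\to\infty}\frac{\log\mathcal R_n(z;\delta)}{\log n}=\lim_{\delta\searrow0}\limsup_{n\to\infty}\frac{\log\mathcal R_n(z;\delta)}{\log n}=-\omega(z).$$

**2.7 Definition (Regularity).** The pair $(H,c)$ is *regular* if the following hold.

- $E=\operatorname{supp}H$ is a finite union of disjoint intervals $E_l=[a_l,b_l]$ with $0<a_l<b_l$.
- On $E$, the measure $H$ dominates a positive multiple of $\operatorname{dist}(x,\partial E)^\beta dx$ for some $\beta\in\mathbb N_0$. Here $\partial E$ is the set of endpoints.
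- $\rho>1$ on $E$, and $\frac d{dx}\rho(x)\ne0$ at every real $x$ with $\rho(x)=1$.

If $\beta\le1$, then $\rho=\infty$ on $E$. Since $\rho$ is convex on each gap, the last condition then excludes only finitely many $c$, and none when $E$ is an interval.

**2.8 Theorem (Exact order of the minimax risk).** *Let $(H,c)$ be regular, $r\ge1$ and $|c_n-c|\le r/\log n$. For every $z\notin\operatorname{conv}E$,*
$$\mathcal R_n\Big(z;\frac r{\log n}\Big)\asymp\mathfrak r_n(z):=\begin{cases}1/n&\text{if }\rho(z)<1,\\[2pt] \log n/n&\text{if }\rho(z)=1,\\[2pt] \big(\sqrt{\log n}/n\big)^{\omega(z)}&\text{if }\rho(z)>1.\end{cases}$$
*The lower bound already holds for real Gaussian data. The upper bound is attained by an estimator that uses $E$, $r$, $c$ and $C_4$, but not $H$.*

**2.9 Example.** Since $\rho(0)=c$, the three cases at $z=0$ give the rates for $\frac1d\operatorname{tr}\Sigma_n^{-1}$ when $c<1$, $c=1$ and $c>1$.

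For an explicit exponent, let $H$ have density proportional to $\lambda^{-2}\sqrt{(b-\lambda)(\lambda-a)}$ on $[a,b]\subset(0,\infty)$. Write
$$z=\frac{a+b}2+\frac{b-a}4\Big(w+\frac1w\Big),\quad|w|>1,\qquad \xi=\Big(\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}\Big)^2.$$
The Stieltjes transform of the semicircle law gives $\rho(z)=c(\xi-1)/(|w|^2-1)$. Hence $\Omega$ is an ellipse, and
$$\omega(z)=\min\Big\{1,\ \frac{\log|w|^2}{\log(1+c(\xi-1))}\Big\}.$$

**2.10 Remark (Limitations).** Where $\rho(z)\ge1$, the tuning-free estimator is shown to be optimal only up to $n^\varepsilon$. Whether the exact order can be attained there without knowledge of $E$ is left open. No computational efficiency is claimed for either estimator.

## 3 Auxiliary lemmas

The Bernstein–Walsh theorem [17, Section 6.3] is used in the following form. Let $\mathcal K$ be compact with connected complement, and let $U\supset\mathcal K$ be open. Then there is a $C$ such that every bounded holomorphic $f$ on $U$ is, on $\mathcal K$, within $Ce^{-N/C}\sup_U|f|$ of a polynomial of degree at most $N$.

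**3.1 Lemma (Shape of the domains).** *Consider measures supported in a fixed interval $[0,R]$ and bounded values of $c$.*

*a) The map $(G,c,u)\mapsto\rho_{G,c}(u)$ is lower semicontinuous. If $u,v$ stay at a fixed distance from the supports of $G$ and $G'$, then*
$$|\rho_{G,c}(u,v)-\rho_{G',c'}(u,v)|\le C\big(W_1(G,G')+|c-c'|\big).$$

*b) The set $\Omega_{G,c}$ is open and lies in $\{|u|\le R(1+\sqrt c)\}$. Each component has the form $\{x+iy:x_-<x<x_+,\ |y|<y(x)\}$, meets $\operatorname{supp}G$, and has only $x_\pm$ as real boundary points. If $u\notin\Omega_{G,c}$ and $\operatorname{Im}u\ge0$, then $u+iy\in\mathbb D_{G,c}$ for all $y>0$.*

*c) If $u$ is at distance at least $\eta\in(0,1]$ from $\Omega_{G,c}\cup\operatorname{supp}G$, then $\rho_{G,c}(u)\le1-\eta^2/C$.*

*Proof.* a) The function $\rho_{G,c}(u)$ is the increasing limit of $c\int\lambda^2(|u-\lambda|^2+\epsilon)^{-1}dG$ as $\epsilon\searrow0$. For the second claim, the integrand is Lipschitz on the union of the supports.

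b) Unless $G=\delta_0$, the function $\rho_{G,c}(x+iy)$ is even in $y$ and has negative $y$-derivative for $y>0$. It is also convex on every real interval whose interior misses the support. All claims follow from these two facts.

c) We may assume that $u$ is bounded. Averaging $\rho_{G,c}\le1$ over the circle of radius $\eta/2$ about $u$ gives $c\int\lambda^2(|u-\lambda|^2-\eta^2/4)^{-1}dG\le1$, which implies the claim. ∎

Planar Brownian motion hits a ray issuing from its starting point at arbitrarily small times, and it almost surely avoids any other given point. Part (b) therefore has two consequences. First, $\omega=1$ outside $\Omega$. Second, a path started in $\Omega$ almost surely leaves $\Omega$ at a non-real point and then immediately enters $\mathbb D$ or its mirror image.

**3.2 Lemma (Filters).** *Let $U$ be a finite union of bounded, symmetric, simply connected domains with disjoint closures. Let $E\subset U$ be a finite union of disjoint nondegenerate compact real intervals $E_l$, meeting every component of $U$. Let $\omega_U$ be harmonic on $U\setminus E$, with boundary values $0$ on $E$ and $1$ on $\partial U$.*

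*For each $m\ge1$ there are holomorphic functions $F$ on $U\setminus E$ and $q$ on $U$, both commuting with conjugation, such that the following hold uniformly in $m$.*

*a) $\log|F|=m\omega_U+\mathcal O(1)$. On compact subsets of $U\setminus E$, also $F'/F=2m\,\partial\omega_U+\mathcal O(1)$.*

*b) $q=F+\mathcal O(1)$ on $U\setminus E$. In particular, $q=\mathcal O(1)$ on $E$.*

*c) On $E$, the $j$-th derivative of $1/F(x\pm i0)$ is $\mathcal O(m^j\operatorname{dist}(x,\partial E)^{-j})$.*

*Proof.* Let $\omega_l$ be the harmonic measure of $E_l$ in $U\setminus E$. Up to sign, the matrix of fluxes of the $\omega_l$ around the intervals is their Dirichlet Gram matrix, so it is invertible. Hence there are bounded $t_l\in\mathbb R$ for which $m\omega_U+\sum_lt_l\omega_l$ has flux in $2\pi\mathbb Z$ around each interval. This function is then $\log|F|$ for a single-valued holomorphic $F$. A unimodular factor on each component makes $F$ commute with conjugation. This proves (a).

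Near $E_l=[a_l,b_l]$, use the coordinate $w$ given by $u=\frac{a_l+b_l}2+\frac{b_l-a_l}4(w+1/w)$ with $|w|>1$. The harmonic functions above are constant on $|w|=1$, so they extend by reflection to a fixed annulus. The $j$-th derivative of $1/F$ along the unit circle is thus $\mathcal O(m^j)$, and the chain rule gives (c).

Reflection and symmetry also give $F(w)F(1/w)=e^{2t_l}$. Therefore $F+e^{2t_l}/F$ is holomorphic across $E_l$ as a function of $u$. Put
$$q(u)=F(u)+\sum_l\frac1{2\pi i}\oint\frac{e^{2t_l}}{F(v)(u-v)}\,dv,$$
where the $l$-th loop surrounds $E_l$ and separates it from $u$. Since $|1/F|\le C$, the $l$-th term is bounded away from $E_l$. Near $E_l$, Cauchy's formula shows that it equals $e^{2t_l}/F$ plus a bounded holomorphic function. This proves (b). ∎

**3.3 Lemma (The regular case).** *Let $(H,c)$ be regular, $r\ge1$ and $\eta_n=1/\log n$.*

*a) The set $\Omega$ consists of finitely many analytic Jordan domains with disjoint closures. The function $\omega|_\Omega$ has a harmonic continuation $\tilde\omega$ across $\partial\Omega$, and $\nabla\tilde\omega\ne0$ on $\partial\Omega$ and on $\Omega\setminus\operatorname{conv}E$.*

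*b) There is an $A>0$ for which the curves $\Gamma_\pm=\{\rho=1\mp A\eta_n\}$ have the following properties. Suppose $\operatorname{supp}G\subset E^{r\eta_n}$, $W_1(G,H)\le r\eta_n$ and $|c_n-c|\le r\eta_n$. Then $\rho_G\le1-\eta_n$ on $\Gamma_+$, and $\rho_G\ge1+\eta_n$ on and inside $\Gamma_-$. Moreover, the kernels*
$$\Psi_+(u,v)=\rho_G(u,v),\qquad\Psi_-(u,v)=\frac{\rho_G(v,u)}{\rho_G(u)\rho_G(v)}$$
*satisfy, for all $f\in L^2(\Gamma_\pm)$,*
$$\int_{\Gamma_\pm}\int_{\Gamma_\pm}\frac{|f(u)f(v)|}{|1-\Psi_\pm(u,v)|^2}\,|du|\,|dv|\le C\log n\int_{\Gamma_\pm}|f|^2\,|du|.\tag{3.1}$$

*Proof.* a) Regularity and the monotonicity of $\rho$ in $|\operatorname{Im}u|$ give $\nabla\rho\ne0$ on $\{\rho=1\}=\partial\Omega$. On $\Omega\setminus E$, the function $\omega$ solves the Dirichlet problem with values $0$ on $E$ and $1$ on $\partial\Omega$. Reflection and Hopf's lemma give the claims on $\partial\Omega$.

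Extended by zero to $E$, the function $\omega$ is subharmonic on $\Omega$. For $y>0$, the function $\omega(u)-\omega(\bar u+2iy)$ is thus superharmonic on $\Omega\cap\{\operatorname{Im}u>y\}$, and it is nonnegative on the boundary of this set. Hence $\partial_y\omega\ge0$ on $\Omega\cap\mathbb C^+$, and the inequality is strict by the minimum principle.

On $(\Omega\cap\mathbb R)\setminus E$ one has $\partial_y\omega=0$, so Hopf's lemma gives $\partial_x^2\omega=-\partial_y^2\omega<0$. On an interval joining $\partial\Omega$ to $E$, the function $\omega$ is therefore strictly concave and maximal at an endpoint. It has no critical point there.

b) The curves $\Gamma_\pm$ lie at distance of order $\eta_n$ from $\partial\Omega$. The bounds on $\rho_G$ follow from Lemma 3.1(a): use the Lipschitz estimate in a fixed collar of $\partial\Omega$, and semicontinuity on the rest of $\Omega$. By Cauchy–Schwarz, $|\Psi_\pm|\le1-\eta_n/2$.

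For distinct $u,v\in\partial\Omega$,
$$\operatorname{Re}\big(1-\rho(u,v)\big)=\frac c2\int\lambda^2\Big|\frac1{u-\lambda}-\frac1{v-\lambda}\Big|^2dH>0.$$
The quotient $(1-\rho(u,v))/(u-v)$ extends continuously to the diagonal, with value $-\partial\rho(v)\ne0$. By compactness, $|1-\rho(u,v)|\ge|u-v|/C$ on $\partial\Omega\times\partial\Omega$.

Passing to $\Gamma_\pm$ and to $\Psi_\pm$ changes this inequality by $\mathcal O(\eta_n)$. Combined with $|1-\Psi_\pm|\ge\eta_n/2$, it gives
$$|1-\Psi_\pm(u,v)|\ge(\eta_n+|u-v|)/C.$$
Schur's test yields (3.1). ∎

## 4 Consistency for inference of population Stieltjes transforms

The error of $\hat L$ is described by its Hoeffding decomposition [9]. Let $X_i$ be the columns of $\mathbf X_n$, and put $\Delta_i=X_iX_i^*-\mathrm{Id}$ and $\mathbf M_u=B_n^*(u-\Sigma_n)^{-1}B_n$. Define
$$Z(u)=\sum_{k=1}^N\frac1{k\,(n)_k}\sum\nolimits^*_{i_1,\dots,i_k}\operatorname{tr}(\mathbf M_u\Delta_{i_1}\cdots\mathbf M_u\Delta_{i_k}).$$
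Note that $\operatorname{tr}(\mathbf M_u\mathbf M_v^*)=n\rho_n(u,v)$.

**4.1 Lemma (Variance bound).** *Suppose Assumption 2.1 holds. For $p\in\mathcal P_n$ and any contour surrounding $\operatorname{supp}H_n$,*
$$d\Big(\hat L(p)-\int p\,dH_n\Big)=\frac1{2\pi i}\oint p'(u)Z(u)\,du.\tag{4.1}$$
*Let $\zeta$ be a complex measure of total variation $\|\zeta\|$, carried by the points $u$ with $\rho_n(u)\le1$ and $\operatorname{dist}(u,\operatorname{supp}H_n)\ge n^{-1/10}$. Then*
$$\mathbb E\Big|\int Z\,d\zeta\Big|^2\le C\sum_{k=1}^N\frac1k\iint\rho_n(u,v)^k\,d\zeta(u)\,d\bar\zeta(v)+n^{-1/2}\|\zeta\|^2,\tag{4.2}$$
*and each double integral is nonnegative.*

*Proof.*

i) *The decomposition.* Expanding $\log\det(u-\Sigma_n-B_nAB_n^*)$ in $A$ and integrating by parts gives
$$\operatorname{tr}p(\Sigma_n+B_nAB_n^*)-\operatorname{tr}p(\Sigma_n)=\sum_{k=1}^{\deg p}\frac1k\,\frac1{2\pi i}\oint p'(u)\operatorname{tr}\big((\mathbf M_uA)^k\big)\,du.\tag{4.3}$$
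The corresponding integrals with $k>\deg p$ vanish. Both sides of (4.1) are symmetric in $\Delta_1,\dots,\Delta_n$ and affine in each of them. By (4.3) they agree when all $\Delta_i$ are equal, so they coincide by polarization.

ii) *Diagrams.* Fix $k$, and let $\Theta(A_1,\dots,A_k)=\int\operatorname{tr}(\mathbf M_uA_1\cdots\mathbf M_uA_k)\,d\zeta(u)$. The sum of the squared moduli of its coefficients is
$$\|\Theta\|^2=n^k\iint\rho_n(u,v)^k\,d\zeta(u)\,d\bar\zeta(v).$$
Terms of $Z$ with different index sets are orthogonal. It therefore suffices to bound, for fixed distinct $i_1,\dots,i_k$,
$$\sum_{\pi\in S_k}\mathbb E\,\Theta(\Delta_{i_1},\dots,\Delta_{i_k})\,\overline{\Theta(\Delta_{i_{\pi(1)}},\dots,\Delta_{i_{\pi(k)}})}.\tag{4.4}$$
For a column $x$ of $\mathbf X_n$, with $\Delta=xx^*-\mathrm{Id}$ and $m_a=\mathbb Ex_a^2$,
$$\mathbb E\,\Delta_{ab}\overline{\Delta_{a'b'}}=\delta_{aa'}\delta_{bb'}+m_a\overline{m_b}\,\delta_{ab'}\delta_{ba'}+\varkappa_a\mathbf 1_{a=b=a'=b'},$$
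where $|m_a|\le1$ and $|\varkappa_a|\le C_4$. Call these three terms *straight*, *crossed* and *diagonal*. A *diagram* is a choice of $\pi$ and of one type for each slot $\Delta_{i_l}$.

The value of a diagram is the integral against $\zeta\otimes\bar\zeta$ of a sum over the vertex labelings of a graph. This graph has $k$ upper edges carrying $\mathbf M_u$ and $k$ lower edges carrying $\overline{\mathbf M_v}$. A straight or crossed slot produces two vertices, each meeting one upper and one lower edge. A diagonal slot produces one vertex meeting two of each.

For $k=1$, each of the three values is at most $C_4\|\Theta\|^2$ in modulus. Assume $k\ge2$ from now on.

iii) *Counting.* Call an upper edge *good* if its component contains no other upper edge, and *bad* otherwise. The two slots joined by a good edge are either both straight and adjacent in the same order in the lower trace, or both crossed and adjacent in the opposite order. Thus there are $2k$ diagrams without bad edges. By Cauchy–Schwarz, each has modulus at most $\|\Theta\|^2$.

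Any other diagram has $j\ge2$ bad edges. They cut the upper cycle into $j$ arcs. The diagram is determined by the types of these arcs, their cyclic order in the lower trace, and a rotation. Hence there are at most $k\binom kj(j-1)!\,3^j\le k(3k)^j$ such diagrams.

iv) *Bounding the values.* The component of a good edge contributes at most $\|\mathbf M_u\|_F\|\mathbf M_v\|_F\le n$. No component has a cut edge, because all degrees are even. For a connected graph without cut edges, the sum over labelings is at most $d$ times the product of the operator norms of the edge matrices [15, Theorem 6].

Absorb the vertex weights into the edges, and use $\|\mathbf M_u\|\le\sigma^2n^{1/10}$. The bad edges form at most $j/2$ components. A diagram with $j$ bad edges therefore has modulus at most
$$n^{k-j}d^{j/2}(Cn^{1/5})^j\|\zeta\|^2\le n^k(Cn^{-3/10})^j\|\zeta\|^2.$$
Summing over $j$, the modulus of (4.4) is at most $Ck\|\Theta\|^2+Ck^3n^{k-3/5}\|\zeta\|^2$. Multiplying by $1/(k^2(n)_k)\le2/(k^2n^k)$ and summing over $k\le N$ proves (4.2). ∎

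**4.2 Lemma (Discrepancy at the truth).** *Under Assumption 2.1, $\mathbb E\,\mathfrak D_n(H_n)\le C$.*

*Proof.* Write $\mathcal S=\mathcal S_{H_n}$. Let $\chi$ be a $3/\eta$-Lipschitz function equal to $1$ on $\mathcal S^{\eta/3}$ and to $0$ outside $\mathcal S^{2\eta/3}$. By Stokes' theorem, the right side of (4.1) equals $-\frac1\pi\int p'Z\,\bar\partial\chi\,dA$.

On $\mathcal S^{2\eta/3}$, Cauchy's estimate gives $|p'|\le\frac3\eta\sup_{\mathcal S^\eta}|p|$. Hence
$$\mathfrak D_n(H_n)\le C\sum_\eta\eta\int_{\mathcal S^{2\eta/3}\setminus\mathcal S^{\eta/3}}|Z|\,dA.$$
On the domain of integration, Lemma 3.1(c) and (4.2) with $\zeta=\delta_u$ give $\mathbb E|Z(u)|^2\le C\log(2/\eta)$. The sum over dyadic $\eta$ converges. ∎

### 4.1 Proof of Theorem 2.3

i) *Preliminaries.* Work on an event $\{\mathfrak D_n(H_n)\le A\}$ of probability at least $1-\alpha$. Suppose $\operatorname{dist}(z,\operatorname{supp}H_n)\ge\tau$, and write $G=\hat H_z$. Each term of (1.1) at $G$ is at most $A'=A+\sigma^2+\tau^{-1}+1$. For every fixed dyadic $\eta\le1$ and all $p\in\mathcal P_n$, it follows that
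$$\Big|\int p\,d(G-H_n)\Big|\le\frac{2A'}{n\eta^3}\sup_{\mathcal S_G^\eta\cup\mathcal S_{H_n}^\eta}|p|.\tag{4.5}$$
These sets lie in a fixed disc. Applying (4.5) to monomials shows that $W_1(G,H_n)\to0$, uniformly in $z$ and on the event.

ii) *Proof of (a).* By symmetry, assume $\operatorname{Im}z\ge0$, and let $\tau'=1/(2A')$. On the disc of radius $\tau'$ about $z$, Lemma 3.1(c) gives $\rho_n\le1-1/C$. By Lemma 3.1(a), also $\rho_G<1$ there. By Lemma 3.1(b), both $\mathcal S_G$ and $\mathcal S_{H_n}$ then stay at distance at least $\tau'$ from the ray $z+i[0,\infty)$.

Fix a dyadic $\eta\le\min(1,\tau'/2)$. After translation by $-z$, the set in (4.5) lies in
$$\{w:\ |w|\le C,\ \operatorname{dist}(w,i[0,\infty))\ge\tau'/2\}.$$
This compact set does not depend on $z$ and has connected complement. By the Bernstein–Walsh theorem, some $p\in\mathcal P_n$ is within $n^{-2}$ of $1/(u-z)$ on the set in (4.5). Inserting it there proves (a).

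iii) *A polynomial filter.* For (b), take $\sigma^2=\max E+1$, $\tau=\operatorname{dist}(J,E)/2$ and $\delta\le\min(\tau,1)$. Let $\mathcal K=\operatorname{closure}(\Omega)\cup[0,A']$. By Lemma 3.1 and step (i), any given neighborhood of $\mathcal K$ contains the set in (4.5), provided that $\delta$ and $\eta$ are small.

By compactness, it suffices to treat $z$ near a point $z_0\in J$. If $z_0\notin\mathcal K$, step (ii) applies. Suppose $z_0\in\mathcal K$.

Let $U$ be the open $\epsilon$-neighborhood of $\mathcal K$, which is simply connected by Lemma 3.1(b). Apply Lemma 3.2 to $U$ and the intervals $\mathbb R\cap E^{\epsilon/2}$. A path that enters $\mathbb D$ or its mirror image before hitting $E$ will, for all small $\epsilon$, leave $U$ before hitting $E^{\epsilon/2}$. Fatou's lemma thus gives $\omega_U(z_0)\ge\theta-\varepsilon/2$ for small $\epsilon$.

Take $m$ large and approximate the filter by a real polynomial $q$. Then
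$$|q|<e^{\varepsilon m}\text{ on }E,\qquad|q|<e^{(1+\varepsilon)m}\text{ on }\mathcal K,\qquad|q(z_0)|>e^{(\theta-\varepsilon)m}.$$
These strict inequalities persist on $E^\delta$ for small $\delta$, on a neighborhood $\mathcal N$ of $\mathcal K$, and near $z_0$, respectively.

iv) *Proof of (b).* Let $Q=q^{2j}$ with $j=\lfloor\log n/(2m)\rfloor$. Then $Q\ge0$ on $\mathbb R$, and for $z$ near $z_0$,
$$|Q|\le n^\varepsilon\text{ on }E^\delta,\qquad|Q|\le n^{1+\varepsilon}\text{ on }\mathcal N,\qquad|Q(z)|\ge n^{\theta-\varepsilon}/C.$$
Both $Q$ and
$$p(u)=\frac{1-Q(u)/Q(z)}{u-z}$$
have degree $\mathcal O(\log n)$, so they lie in $\mathcal P_n$. Using the maximum principle near $z$, one has $|p|\le Cn^{1+2\varepsilon-\theta}$ on $\mathcal N$.

Applying (4.5) to $Q$ gives $\int Q\,dG\le Cn^\varepsilon$. Applying it to $p$ then yields
$$|\mathbf s_G(z)-\mathbf s_{H_n}(z)|\le\Big|\int p\,d(G-H_n)\Big|+\frac{A'}{|Q(z)|}\int Q\,d(G+H_n)\le Cn^{2\varepsilon-\theta}.$$
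Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

## 5 Proof of the upper bound in Theorem 2.8

Define $K$ by $e^K=n/\sqrt{\log n}$. For a small fixed $\epsilon>0$, apply Lemma 3.2 to $U=\{\tilde\omega<1+2\epsilon\}$, which includes $E$, with $m=(1+2\epsilon)K$. This gives $F$ and $q$ with
$$\log|F|=K\tilde\omega+\mathcal O(1),\qquad q=F+\mathcal O(1).\tag{5.1}$$
Steps (i)–(iii) construct a deterministic $p\in\mathcal P_n$ such that
$$\sup_{\mathcal U_n(r\eta_n)}\mathbb E\,|\hat L(p)-\mathbf s_{H_n}(z)|^2\le C\,\mathfrak r_n(z)^2.\tag{5.2}$$

i) *The case $\rho(z)<1$.* Choose $p$ within $n^{-2}$ of $1/(u-z)$ on a fixed neighborhood of $\operatorname{closure}(\Omega)$. Apply Lemma 4.1 on a fixed level curve of $\rho$ in this neighborhood, at a level below $1$. The right side of (4.2) is bounded, which proves (5.2).

ii) *The bias for $\rho(z)\ge1$.* Choose a real polynomial $P$ with $P(a_l)=2$ and $P(b_l)=-2$ for all $l$. The map $u\mapsto u+r\eta_nP(u)$ sends $\mathbb R\cap E^{r\eta_n}$ into $E$. Put
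$$q_n(u)=q\big(u+r\eta_nP(u)\big),\qquad f(u)=\frac{1-q_n(u)/q_n(z)}{u-z}.$$
Since $K\eta_n\le1$, (5.1) gives $|q_n|\le C$ on $\operatorname{supp}H_n$ and $|q_n(z)|\asymp e^{K\omega(z)}$. It also gives $|q_n|\le Ce^K$ within distance $\mathcal O(\eta_n)$ of $\partial\Omega$.

The function $f$ is holomorphic and polynomially bounded in $n$ on a fixed neighborhood of $\operatorname{closure}(\Omega)$. Choose $p\in\mathcal P_n$ within $n^{-2}$ of $f$ on a smaller fixed neighborhood. Then
$$\Big|\int p\,dH_n-\mathbf s_{H_n}(z)\Big|\le Ce^{-K\omega(z)}\le C\,\mathfrak r_n(z).$$

iii) *The variance for $\rho(z)\ge1$.* Apply Lemma 4.1 with $d\zeta=p'(u)\,du/(2\pi i)$ on $\Gamma_+$. Extending the sum in (4.2) to infinity gives the kernel $-\log(1-\rho_n(u,v))$. Integrating by parts in $u$ and $\bar v$ replaces $p'$ by $p$ and produces a kernel bounded by $C|1-\rho_n(u,v)|^{-2}$.

On $\Gamma_+$ one has $|p(u)|\le Ce^{K(1-\omega(z))}/|u-z|$. Cauchy's estimate gives $\|\zeta\|\le Ce^{K(1-\omega(z))}\log^2n$, so the last term of (4.2) is negligible. By (3.1),
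$$\operatorname{Var}\hat L(p)\le\frac{C\log n}{n^2}\,e^{2K(1-\omega(z))}\int_{\Gamma_+}\frac{|du|}{|u-z|^2}=Ce^{-2K\omega(z)}\int_{\Gamma_+}\frac{|du|}{|u-z|^2}.$$
The integral is $\mathcal O(1)$ for $z\in\Omega$ and $\mathcal O(\log n)$ for $z\in\partial\Omega$. This proves (5.2).

iv) *Removing the knowledge of $H$.* This step uses randomized rounding, as in [10]. Lemma 4.1 on a large circle gives $\operatorname{Var}\hat L(\lambda^k)\le C^k/n^2$. Let $k_0=\lfloor\epsilon'\log n\rfloor$ for a small $\epsilon'>0$ that does not depend on $H$. With probability tending to one, the real numbers $\hat L(\lambda^k)$, $k\le k_0$, are all within $n^{-1/2}$ of the true moments.

Draw $\xi$ uniformly from $\{0,\frac1n,\dots,\frac{n-1}n\}$, and put $y_k=\lfloor n^{1/4}\hat L(\lambda^k)+\xi\rfloor$. With probability tending to one, $y=(y_k)_{k\le k_0}$ equals the vector $y^0$ formed in the same way from the true moments.

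Let $\mathcal C(y,\xi)$ be the class of laws in the model whose spectrum lies in $E^{r\eta_n}$ and whose moments round to $y$. Choose $p_{y,\xi}\in\mathcal P_n$ to minimize, up to a factor $2$, the largest mean squared error of $\hat L(p)$ over this class. Take $p_{y,\xi}=0$ if the class is empty. The estimator is $\hat L(p_{y,\xi})$.

By Jackson's theorem, a $1$-Lipschitz function that vanishes at zero is, on a fixed interval, within $C/k_0$ of a polynomial of degree $k_0$ with coefficients at most $C^{k_0}$ (compare [12]). Two spectral distributions from the same class therefore have $W_1$-distance at most
$$C/k_0+C^{k_0}n^{-1/4}\le C\eta_n.$$
Hence $\mathcal C(y^0,\xi)$ contains the true law and is contained in $\mathcal U_n(r'\eta_n)$ for a constant $r'$.

Given $\xi$, the polynomial $p_{y^0,\xi}$ is deterministic. By (5.2) with $r'$ in place of $r$, the statistic $\hat L(p_{y^0,\xi})$ has mean squared error at most $C\mathfrak r_n(z)^2$. It equals the estimator with probability tending to one, and Chebyshev's inequality completes the proof. ∎

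## 6 Lower bounds

In this section the columns of $\mathbf Y_n$ are independent and $\mathcal N(0,\Lambda)$, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ is positive definite. The divided differences of a polynomial $\psi$, with repeated nodes allowed, are
$$\psi[x_1,\dots,x_k]=\frac1{2\pi i}\oint\frac{\psi(u)\,du}{(u-x_1)\cdots(u-x_k)}.$$

**6.1 Lemma (Information inequality).** *Let $\phi$ be a real symmetric polynomial in the eigenvalues of $\mathbf S_n$. There is a real polynomial $\psi$ with $\partial_{\lambda_j}\mathbb E_\Lambda\phi=\psi(\lambda_j)$ for all $j$, and*
$$\operatorname{Var}_\Lambda\phi\ge\sum_{k=1}^d\frac{2}{k\,n(n+2)\cdots(n+2k-2)}\sum\nolimits^*_{j_1,\dots,j_k}\psi[\lambda_{j_1},\dots,\lambda_{j_k}]^2\,\lambda_{j_1}^2\cdots\lambda_{j_k}^2.$$

*Proof.* Let $D_k$ be the $k$-th derivative at $A=0$ of $A\mapsto\mathbb E_{\Lambda^{1/2}(\mathrm{Id}+A)\Lambda^{1/2}}\,\phi$. It is a tensor on the real symmetric matrices, equipped with the Frobenius inner product.

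i) *An upper bound on $D_k$.* Regard $\phi$ as a function of the standard Gaussian vector $\mathbf X_n\in\mathbb R^d\otimes\mathbb R^n$. The Hermite expansion and the heat equation give
$$\operatorname{Var}\phi=\sum_{m\ge1}\frac{\|\mathbb E\nabla^m\phi\|^2}{m!},\qquad D_k(A_1,\dots,A_k)=2^{-k}\Big\langle\mathbb E\nabla^{2k}\phi,\ \bigotimes_l(A_l\otimes\mathrm{Id}_n)\Big\rangle.$$
With $\iota=\mathrm{Id}_n^{\otimes k}$, it follows that $\|D_k\|^2=2^{-k}\langle\mathbb E\nabla^{2k}\phi,\operatorname{Sym}(D_k\otimes\iota)\rangle$.

For $\pi\in S_{2k}$, one has $|\langle D_k,\pi D_k\rangle|\le\|D_k\|^2$ and $\langle\iota,\pi\iota\rangle\ge0$. By Wick's formula for $g\sim\mathcal N(0,\mathrm{Id}_n)$,
$$\sum_\pi\langle\iota,\pi\iota\rangle=2^kk!\,\mathbb E|g|^{2k}=2^kk!\,n(n+2)\cdots(n+2k-2).$$
Thus $\|\operatorname{Sym}(D_k\otimes\iota)\|^2$ is at most $\|D_k\|^2/(2k)!$ times this quantity. Cauchy–Schwarz gives
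$$\operatorname{Var}\phi\ge\sum_{k\ge1}\frac{2^k\|D_k\|^2}{k!\,n(n+2)\cdots(n+2k-2)}.\tag{6.1}$$

ii) *Derivatives along cycles.* The mean $\mathbb E_\Sigma\phi$ is an orthogonally invariant polynomial in $\Sigma$. It therefore equals $P(\operatorname{tr}\Sigma,\dots,\operatorname{tr}\Sigma^d)$ for a polynomial $P$. Put $\psi(x)=\sum_m(\partial_mP)\,mx^{m-1}$, with the derivatives of $P$ evaluated at $\Sigma=\Lambda$. Then $\partial_{\lambda_j}\mathbb E_\Lambda\phi=\psi(\lambda_j)$.

For distinct $j_1,\dots,j_k$, with $j_{k+1}=j_1$, let $A_l=e_{j_l}e_{j_{l+1}}^\top+e_{j_{l+1}}e_{j_l}^\top$. We claim that
$$D_k(A_1,\dots,A_k)=2\,\psi[\lambda_{j_1},\dots,\lambda_{j_k}]\,\lambda_{j_1}\cdots\lambda_{j_k}.\tag{6.2}$$
For $k\ge3$, a closed walk on the cycle that uses no edge twice must traverse the whole cycle. Hence the mixed derivative of each $\operatorname{tr}\Sigma^m$ along a proper nonempty subset of the $A_l$ vanishes, and only first derivatives of $P$ contribute. In (4.3), there are $2k$ walks around the whole cycle, which gives (6.2).

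For $k=2$, the first derivatives of the traces vanish, and (4.3) again gives (6.2). The case $k=1$ is immediate.

iii) *Summation.* For $k\ge3$, the normalized matrices $A_l/\sqrt2$ belong to an orthonormal basis. Each undirected cycle yields $k!$ entries of $D_k$ and corresponds to $2k$ tuples $(j_1,\dots,j_k)$. Therefore
$$\|D_k\|^2\ge\frac{k!}{2^k}\cdot\frac2k\sum\nolimits^*_{j_1,\dots,j_k}\psi[\lambda_{j_1},\dots,\lambda_{j_k}]^2\,\lambda_{j_1}^2\cdots\lambda_{j_k}^2.$$
For $k=1$ and $k=2$, the same inequality follows directly from (6.2), with factors $1$ and $\frac12$. Insert these bounds into (6.1). ∎

**6.2 Lemma (Information in the sample eigenvalues).** *Suppose $G=\frac1d\sum_j\delta_{\lambda_j}$ is as in Lemma 3.3(b), is supported in $E$, and each eigenvalue has multiplicity at least $n^{1/4}$. Let $v_1,\dots,v_d\in[-1,1]$ and $T(u)=\sum_jv_j/(u-\lambda_j)$. Every bounded measurable symmetric function $\phi$ of the eigenvalues of $\mathbf S_n$ satisfies*
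$$\Big|\sum_jv_j\,\partial_{\lambda_j}\mathbb E_\Lambda\phi\Big|^2\le C\operatorname{Var}_\Lambda\phi\,\Big(1+\log n\int_{\Gamma_-}|T|^2\,|du|\Big).$$

*Proof.*

i) *Reduction to polynomials.* The sum on the left is the covariance of $\phi$ with a square integrable score. The eigenvalues have an exponential moment, so symmetric polynomials are dense among the symmetric $L^2$ functions. It thus suffices to treat $\phi$ as in Lemma 6.1.

Let $M=\lceil\log^3n\rceil$ and $\mu=\frac1n\sum_j\lambda_j^2\delta_{\lambda_j}$. For $k\le M$, among the index tuples with prescribed eigenvalues, a proportion at least $(1-kn^{-1/4})^k\ge\frac12$ has distinct entries. Also $n(n+2)\cdots(n+2k-2)\le2n^k$. Lemma 6.1 gives
$$\|\psi\|^2:=\sum_{k=1}^M\frac1k\int\psi[x_1,\dots,x_k]^2\,d\mu^{\otimes k}\le2\operatorname{Var}_\Lambda\phi.\tag{6.3}$$

ii) *Interpolation at random nodes.* The Newton polynomial
$$I(u;x_1,\dots,x_M)=\sum_{k=1}^M\psi[x_1,\dots,x_k]\prod_{l<k}(u-x_l)$$
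is symmetric in its nodes. For $u\notin\operatorname{supp}G$, draw the nodes independently from the probability measure
$$\pi_u(dx)=\frac{\mu(dx)}{\rho_G(u)\,|u-x|^2},$$
and let $\tilde\psi(u)=\int I(u;\cdot)\,d\pi_u^{\otimes M}$. Explicitly,
$$\tilde\psi(u)=\sum_{k=1}^M\int\psi[x_1,\dots,x_k]\,w_{k,u}\,d\mu^{\otimes k},\qquad w_{k,u}=\frac{\rho_G(u)^{-k}}{(u-x_k)\prod_{l\le k}(\bar u-x_l)}.$$
As $u\to\lambda_j$, one has $\pi_u\to\delta_{\lambda_j}$ and hence $\tilde\psi(u)\to\psi(\lambda_j)$. Stokes' theorem, applied after removing small discs about the eigenvalues, gives
$$\sum_jv_j\psi(\lambda_j)=\frac1{2\pi i}\oint_{\Gamma_-}\tilde\psi\,T\,du-\frac1\pi\int_{\operatorname{int}\Gamma_-}T\,\bar\partial\tilde\psi\,dA.\tag{6.4}$$

iii) *The area integral.* Let $D=\operatorname{dist}(u,\operatorname{supp}G)$. The measure $\bar\partial\pi_u$ has total mass zero and satisfies $|\bar\partial\pi_u|\le2\pi_u/D$. By symmetry of $I$, the derivative may be placed on the last node. Only the last Newton term depends on that node, so
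$$\bar\partial\tilde\psi(u)=M\int\psi[x_1,\dots,x_M]\prod_{l<M}(u-x_l)\ d\big(\pi_u^{\otimes(M-1)}\otimes\bar\partial\pi_u\big).$$
Since $\|w_{M,u}\|_{L^2(\mu^{\otimes M})}\le\rho_G(u)^{-M/2}/D$, Cauchy–Schwarz gives
$$|\bar\partial\tilde\psi(u)|\le2M^{3/2}D^{-2}\rho_G(u)^{-M/2}\|\psi\|.$$
Moreover, $|T|\le d/D$ and $D^{-2}\le Cn\rho_G(u)$. Inside $\Gamma_-$, where $\rho_G\ge1+\eta_n$, it follows that
$$|T\,\bar\partial\tilde\psi|\le Cn^3(1+\eta_n)^{-(M-3)/2}\|\psi\|\le\|\psi\|.$$

iv) *The contour integral.* For $u,v\in\Gamma_-$,
$$\int w_{k,u}\overline{w_{k,v}}\,d\mu^{\otimes k}=b(u,v)\,\Psi_-(u,v)^{k-1},$$
where
$$b(u,v)=\frac1{\rho_G(u)\rho_G(v)}\int\frac{d\mu(x)}{|u-x|^2|v-x|^2}\le C.$$
Apply Cauchy–Schwarz, extend the resulting sum of squares to infinity, and use $\sum_kk\Psi_-^{k-1}=(1-\Psi_-)^{-2}$. By (3.1),
$$\Big|\oint_{\Gamma_-}\tilde\psi\,T\,du\Big|^2\le\|\psi\|^2\sum_{k\ge1}k\,\Big\|\oint_{\Gamma_-}w_{k,u}T(u)\,du\Big\|^2_{L^2(\mu^{\otimes k})}\le C\|\psi\|^2\log n\int_{\Gamma_-}|T|^2\,|du|.$$
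Together with (6.3) and (6.4), this proves the lemma. ∎

### 6.1 Proof of the lower bound in Theorem 2.8

Let $K$, $\epsilon$ and $F$ be as in (5.1). Put
$$h(u)=\prod_l\big((u-a_l)(u-b_l)\big)^\nu,\qquad\nu=4\beta+4.$$

i) *A perturbation.* We construct a real function $V$ on $E$ such that, with $\mathcal T(u)=\int_E\frac{V(x)}{u-x}\,dx$,
$$|V^{(j)}(x)|\le CK^{j-1}\operatorname{dist}(x,\partial E)^{\nu-j}\quad(0\le j\le3),\qquad|\mathcal T'(z)|\ge\mathfrak r_n(z)/C,\tag{6.5}$$
and, if $\rho(z)\ge1$,
$$n^2\log n\int_{\Gamma_-}|\mathcal T|^2\,|du|\le C.\tag{6.6}$$
A complex $V$ suffices. Since $\Gamma_-$ is symmetric, either its real or its imaginary part then has the same properties.

If $\rho(z)<1$, take $V(x)=h(x)/(n(x-\bar z)^2)$. Then $\mathcal T'(z)=-\frac1n\int_Eh(x)|x-z|^{-4}dx$, which gives (6.5).

Otherwise, take $V(x)=\frac1{2\pi i}\big(\Xi(x-i0)-\Xi(x+i0)\big)$, where
$$\Xi(u)=\frac{h(u)}{KF(u)}\quad\text{if }z\in\Omega,\qquad\Xi(u)=\frac{g(u)}{nK(u-z)},\quad g=\frac{F(z)h}F,\quad\text{if }z\in\partial\Omega.$$
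The derivative bounds in (6.5) follow from Lemma 3.2(c). On the curve $\{\tilde\omega=1+\epsilon\}$, both choices of $\Xi$ are $\mathcal O(n^{-1-\epsilon/2})$. Apply Cauchy's formula between this curve and $E$. On $\operatorname{closure}(\Omega)\setminus E$ it gives
$$\mathcal T(u)=\frac{h(u)}{KF(u)}+\mathcal O(n^{-1-\epsilon/2}),\qquad\text{respectively}\qquad\mathcal T(u)=\frac{g(u)-g(z)}{nK(u-z)}+\mathcal O(n^{-1-\epsilon/2}),$$
with the same error for the derivatives. By Lemmas 3.2(a) and 3.3(a), $|F'(z)/F(z)|\asymp K$.

In the first case, $|\mathcal T'(z)|\asymp e^{-K\omega(z)}$, and $|\mathcal T|\le Ce^{-K}/K$ on $\Gamma_-$. In the second case, $|g''(z)|\asymp K^2$, so $|\mathcal T'(z)|\asymp K/n$. Moreover, $g$ is bounded on $\Gamma_-$, and $\int_{\Gamma_-}|u-z|^{-2}|du|\le C\log n$. In both cases (6.5) and (6.6) follow.

ii) *A path of spectra.* Let $\varrho_l$ be the probability density on $E_l$ proportional to $((x-a_l)(b_l-x))^\beta$, and let $\Pi_l$ be its distribution function. Choose $\epsilon_0>0$ such that $H\ge2\epsilon_0\sum_l\varrho_l(x)\,dx$. Put $n_1=\lceil n^{1/4}\rceil$ and $n_2=\lfloor\epsilon_0d/n_1\rfloor$.

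For $0\le t\le t_0$, with $t_0$ a small constant, (6.5) shows that $\Pi_l-tV$ maps $E_l$ increasingly onto $[0,1]$. Its derivative is comparable to $\operatorname{dist}(x,\partial E)^\beta$. Place $n_1$ eigenvalues at each solution $x\in E_l$ of
$$\Pi_l(x)-tV(x)=\frac{i-1/2}{n_2},\qquad i=1,\dots,n_2.$$
These move with velocity $\dot x=V/(\varrho_l-tV')=\mathcal O(1/K)$.

The remaining eigenvalues do not move. They are placed, in groups of size between $n_1$ and $2n_1$, at the corresponding quantiles of $H-\frac{n_1n_2}d\sum_l\varrho_l(x)\,dx$. Call the resulting diagonal matrix $\Lambda_t$ and its spectral distribution $G_t$. Then $\operatorname{supp}G_t\subset E$, and for small $t_0$,
$$W_1(G_t,H)\le Ct_0/K+Cn^{-3/4}\le\eta_n.$$

Let $T_t(u)=\sum_j\dot\lambda_j/(u-\lambda_j)$. In the variable $y=\Pi_l(x)-tV(x)$,
$$\int_0^1\frac{\dot x}{u-x}\,dy=\int_{E_l}\frac{V(x)}{u-x}\,dx.$$
For $u$ at a fixed distance from $E$, the second $y$-derivative of the left integrand is at most $K^C\operatorname{dist}(x,\partial E)^{\nu-3\beta-2}$ by (6.5). It is therefore bounded by a power of $K$. Since $n_2\asymp n^{3/4}$, the midpoint rule gives
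$$T_t(u)=n_1n_2\,\mathcal T(u)+\mathcal O(n^{-1/3}),\tag{6.7}$$
and the same holds for the derivative in $u$.

iii) *Separation.* One has $\frac d{dt}\mathbf s_{G_t}(z)=T_t'(z)/d$ and $n_1n_2\asymp d$. By (6.5) and (6.7),
$$|\mathbf s_{G_{t_0}}(z)-\mathbf s_{G_0}(z)|\ge t_0\,\mathfrak r_n(z)/C.$$

iv) *Indistinguishability.* Let $\mathbb Q_t$ be the law of real Gaussian data with covariance $O\Lambda_tO^\top$, averaged over a Haar orthogonal matrix $O$. It is a mixture of laws in $\mathcal U_n(r\eta_n)$, all of which have the Stieltjes transform $\mathbf s_{G_t}$.

Given a test with values in $[0,1]$, average it over left and right orthogonal transformations of the data. The result is a function $\phi$ of the eigenvalues of $\mathbf S_n$, and $\mathbb E_{\Lambda_t}\phi$ is the $\mathbb Q_t$-mean of the test.

If $\rho(z)\ge1$, Lemma 6.2 together with (6.6) and (6.7) gives $|\frac d{dt}\mathbb E_{\Lambda_t}\phi|\le C$. If $\rho(z)<1$, then $\dot\lambda_j=\mathcal O(1/n)$. In that case the Fisher information $\frac n2\sum_j(\dot\lambda_j/\lambda_j)^2$ of the full data is bounded, which gives the same estimate.

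The constant does not depend on $t_0$. For small $t_0$, the total variation distance between $\mathbb Q_0$ and $\mathbb Q_{t_0}$ is therefore at most $\frac12$. Under one of these two mixtures, any estimator errs by at least half the separation in (iii) with probability at least $\frac14$. ∎

### 6.2 Proof of Theorem 2.6

The upper bound is Theorem 2.3(b) with $J=\{z\}$ and $\alpha=\frac1{10}$. For the lower bound, fix $\delta>0$.

i) *Regular approximations.* For small $\epsilon>0$, let $E'=[\epsilon,\infty)\cap E^{2\epsilon}$. Let $H'$ be the mixture, with weights $1-\epsilon$ and $\epsilon$, of the image of $H$ under $x\mapsto\max(x,\epsilon)$ and the uniform distribution on $E'$. Choose $c'\in(c-\epsilon,c)$ such that $(H',c')$ is regular. This is possible because $\beta=0$. Let $\omega'$ be the exponent of $(H',E',c')$.

The proof in Subsection 6.1 applies in dimension $d$ with $n'=\lceil d/c'\rceil$ samples, and $n\le n'\le Cn$. For small $\epsilon$, discarding $n'-n$ samples turns the mixtures constructed there into mixtures of laws in $\mathcal U_n(\delta)$. This cannot increase their total variation distance. Hence
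$$\mathcal R_n(z;\delta)\ge n^{-\omega'(z)}/C.$$

ii) *Convergence of the exponents.* It remains to show that $\limsup_{\epsilon\searrow0}\omega'(z)\le\omega(z)$. This is trivial if $\omega(z)=1$, so assume $z\in\Omega$.

Consider a Brownian path from $z$ that hits $E$ no later than it enters $\mathbb D$ or its mirror image. By the observation following Lemma 3.1, the path up to and including the hitting time is almost surely a compact subset of $\Omega$. Its endpoint is almost surely nonzero.

For all small $\epsilon$, Lemma 3.1(a) shows that this compact set lies in $\Omega_{H',c'}$, and the endpoint lies in $E'$. Fatou's lemma gives $\liminf_{\epsilon\searrow0}(1-\omega'(z))\ge1-\omega(z)$. ∎
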